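\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Leg}{\mathcal{L}}
\newcommand{\Rch}{\mathcal{R}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Map}{\operatorname{Map}}

\title[Legendrian families and their traces]{Families of Legendrian submanifolds and the contact homology of their traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of Legendrian submanifolds in the contactization of a Liouville manifold, parametrized by a closed manifold $B$, sweeps out a Legendrian submanifold of higher dimension. We determine its contact homology DGA modulo $2$ up to stable tame isomorphism. It is the homotopy colimit over $B$ of a local system of DGAs defined on the space of Legendrian submanifolds. We derive closed formulas for families over spheres and for constant families over any base. This extends a theorem of Ekholm and K\'alm\'an on loops of knots to fibers and bases of all dimensions, and gives the full DGA of every front spinning.
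\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $(P,\theta)$ be a Liouville manifold of dimension $2n\ge2$, such as $\C^n$ or the cotangent bundle of a closed manifold, and give $P\times\R$ the contact form $dz-\theta$. To have integer gradings, we assume that $2c_1(P)=0$ and fix a trivialization of the square of the canonical bundle. Let $\Leg$ be the space of closed connected Legendrian submanifolds of $P\times\R$. A generic $L\in\Leg$ has a differential graded algebra (DGA) $\A(L)$ over $\Z_2[H_1(L)]$, generated by its Reeb chords, whose stable tame isomorphism class is a Legendrian isotopy invariant \cite{Ch,EES1,EES3}. A smooth family $\gamma\colon B\to\Leg$ determines a Legendrian submanifold $\Sigma_\gamma\subset P\times T^*B\times\R$, its \emph{trace}, which fibers over $B$ with fibers $\gamma(b)$. We compute $\A(\Sigma_\gamma)$.

Ekholm and K\'alm\'an \cite[Theorem 1.1]{EK} did this for loops of knots in $J^1(\R)$, expressing the answer through the monodromy of \cite{K}. Their proof uses flow trees and a list of moves for knot diagrams. The cellular method of Rutherford and Sullivan \cite{RS} also concerns surfaces. In higher dimensions, the closest result we know is due to Dimitroglou Rizell and Golovko \cite[Theorem 3.1]{DG1}: for a constant family over $S^m$, the DGA of $L$ is a retract of the DGA of the trace. See \cite{DG2} for further work on traces of loops. For other invariants, Sabloff and Sullivan \cite{SS} treat generating family homology over general bases, and Hughes and Roy \cite{HR} treat moduli of sheaves for traces of loops of links.

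By a \emph{local system of DGAs} on a space we mean a DGA for each singular simplex, such that the algebras of the faces are sub-DGAs and all face inclusions are homotopy equivalences. The coefficient ring may vary with the simplex. When a family $\gamma$ is given, we extend all coefficients to $R=\Z_2[H_1(\Sigma_\gamma)]$.

\begin{thm}\label{t:main}
There is a local system $\A$ of DGAs on $\Leg$, whose value at a generic $L$ is $\A(L)$, with the following property. Let $B$ be any closed connected manifold, $K$ a smooth triangulation of $B$ with ordered vertices, and $\gamma\colon B\to\Leg$ a smooth family. Then $\A(\Sigma_\gamma)$ is stable tame isomorphic to
\[
\A_\gamma(K)=\operatorname*{colim}_{\sigma\in K}\ R\otimes\A(\gamma|_\sigma),
\]
and this colimit is a homotopy colimit of DGAs over $R$.
\end{thm}

Theorem \ref{t:main} is proved in Section \ref{S:closed}. In two cases it leads to closed formulas. In both, $A=R\otimes\A(L)$, and $c$ runs over the Reeb chords of $L$.

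\begin{thm}\label{t:sphere}
Let $\gamma\colon S^m\to\Leg$ be based at $L$. Then $\A(\Sigma_\gamma)$ is stable tame isomorphic to the DGA obtained from $A$ by adding generators $\hat c$ of degree $|c|+m$, with the following differential. Here $\Gamma$ is $R$-linear and $\Gamma(c)=\hat c$.
\begin{itemize}
\item[(a)] If $m=1$, then
\[
\pa\hat c=c+\phi(c)+\Gamma(\pa c),\qquad
\Gamma(\alpha\beta)=\Gamma(\alpha)\phi(\beta)+\alpha\Gamma(\beta),
\]
where $\phi\colon A\to A$ is the monodromy of $\A$ along $\gamma$.
\item[(b)] If $m\ge2$, then
\[
\pa\hat c=D(c)+\Gamma(\pa c),\qquad
\Gamma(\alpha\beta)=\Gamma(\alpha)\beta+\alpha\Gamma(\beta),
\]
where $D$ is a derivation of $A$ of degree $m-1$ which commutes with $\pa$ and represents the monodromy of $\A$ along $\gamma$ in $H_{m-1}(\Der A)$.
\end{itemize}
For the constant family one may take $\phi=\id$ and $D=0$.
\end{thm}

\begin{thm}\label{t:product}
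The DGA of $L\times B\subset P\times T^*B\times\R$ is stable tame isomorphic to the algebra $K\otimes A$ which has a generator $c_\tau$ of degree $|c|+k$ for each chord $c$ and each simplex $\tau=[v_0,\dots,v_k]$ of $K$, and has differential
\[
\pa c_\tau=\sum_{\tau'\text{ \rm facet of }\tau}c_{\tau'}+(\pa c)_\tau .
\]
Here $\alpha\mapsto\alpha_\tau$ is $R$-linear, $1_\tau$ is $1$ for a vertex and $0$ otherwise, and
\[
(\alpha\beta)_\tau=\sum_{j=0}^k\alpha_{[v_0,\dots,v_j]}\,\beta_{[v_j,\dots,v_k]}.
\]
\end{thm}

Theorems \ref{t:sphere} and \ref{t:product} are proved in Section \ref{S:algebra}. For $P=T^*\R$, Theorem \ref{t:sphere}(a) is the formula of \cite{EK}; Remark \ref{r:mono} relates our monodromy to the usual continuation maps. As in \cite{EK}, we count disks modulo $2$. We do not prove the analogous statements over $\Z$, which would require a comparison of orientations in Lemmas \ref{l:wall} and \ref{l:slice}.

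The proof uses no explicit count of holomorphic disks. We show that disks cannot leave a simplex, and that filling a horn does not change the DGA. These two facts determine the differential up to stable tame isomorphism. Confining disks by a holomorphic projection is an idea from \cite[Section 4.3]{EES2}, and rescaling by the Liouville flow is used in \cite{DG1}. Local systems built from Floer data over simplices go back to work such as \cite{H}. Homotopy colimits of semi-free DGAs are studied in \cite{KL}.

Section \ref{S:background} collects background. Section \ref{S:confine} contains the confinement lemmas, and Section \ref{S:local} constructs the local system. Section \ref{S:closed} compares it with the trace over a closed manifold. Section \ref{S:algebra} derives the closed formulas, and Section \ref{S:examples} applies them to front spinning.

\section{Background}\label{S:background}

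In this section we state the analytic results that we use, fix notation for traces, and record some algebra.

\subsection{Legendrian contact homology}
Let $Q$ be an exact symplectic manifold with a compatible almost complex structure $J$ of finite geometry at infinity, and let $\Lambda\subset Q\times\R$ be a closed Legendrian submanifold. The symplectic form is minus the differential of the Liouville form, so that $x+iy$ is holomorphic on $T^*\R$. A Reeb chord $c$ has endpoints $c^\pm$ and length $\ell(c)=z(c^+)-z(c^-)>0$. We identify it with a double point of the projection of $\Lambda$ to $Q$. It is \emph{admissible} if this is a transverse double point near which $J$ is integrable and both branches are real analytic.

A \emph{disk} is a $J$-holomorphic disk in $Q$ with boundary on $\Lambda$, one positive puncture $a$, and negative punctures $b_1,\dots,b_k$. At $a$ its boundary arrives on the lower branch and leaves on the upper one. Its area is $\ell(a)-\sum\ell(b_j)$.

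Call a set $\Rch$ of chords \emph{closed} if every disk with positive puncture in $\Rch$ has all its negative punctures in $\Rch$. Call it \emph{regular} if its chords are admissible and all moduli spaces of formal dimension at most $1$ with positive puncture in $\Rch$ are transversely cut out. In that case let $\A(\Rch)$ be the algebra generated by $\Rch$, with $\pa$ counting rigid disks.

\begin{thm}[Ekholm--Etnyre--Sullivan]\label{t:EES}
\mbox{}
\begin{itemize}
\item[(a)] If $\Rch$ is closed and regular, then $\A(\Rch)$ is a DGA.
\item[(b)] Disks with positive puncture at an admissible chord $a$ become transversely cut out after an arbitrarily small perturbation of $J$, which is supported in any given neighborhood of $a$ and vanishes near $a$ itself. Likewise, a path $(\Lambda_s,J_s)$ can be made generic by perturbing near the chords concerned.
\item[(c)] Let $\dim\Lambda\ge2$, let $(\Lambda_s,J_s)$ be a generic path, and let $\Rch_s$ be closed sets which vary continuously apart from births and deaths of pairs. Then $\A(\Rch_s)$ is constant except at finitely many times, each of one of the following types.
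\begin{itemize}
\item[(H)] There is a disk of formal dimension $-1$, with positive puncture $a$ and word of negative punctures $\mathbf b$, including its homology class. For some $\mu\in\Z_2$, the map $a\mapsto a+\mu\mathbf b$ fixing all other generators is an isomorphism between the DGAs on the two sides.
\item[(B)] Two chords $a,b$ are born or die. Where they exist, $\pa a=b+\beta$ for suitable capping paths, with $\beta$ a polynomial in chords shorter than $b$. The DGA on the other side is the quotient by the ideal $(a,\pa a)$.
\end{itemize}
\end{itemize}
\end{thm}

This is the content of \cite[Propositions 2.3 and 2.6, Lemma 4.5]{EES3} and their proofs, which build on \cite{EES1} and \cite[Section 4.3]{EES2}. There $\Rch$ is the set of all chords. The arguments for a generator $a$ involve only disks whose positive puncture is $a$ or, inductively, a negative puncture of such a disk. They therefore apply to closed sets. Compare \cite{DS} for the chords below a given length.

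We also use the monotonicity lemma \cite{Si}. A nonconstant holomorphic curve through the center of a ball of fixed size, proper in the ball and with boundary, if any, on a fixed embedded Lagrangian, has area bounded below. The bound is uniform over a $C^0$-neighborhood of $J$.

\subsection{Traces}\label{s:traces}
The total space of a smooth family $\gamma\colon B\to\Leg$ is $\{(b,p,z):(p,z)\in\gamma(b)\}$. The form $dz-\theta$ vanishes on its fibers, so at each point it is the pullback of a covector $y\in T_b^*B$. Adding $y$ as a coordinate gives the trace $\Sigma_\gamma$. We always choose capping paths inside the fibers.

For a chord $c$ of the fiber $\gamma(b)$ put
\[
\delta(c)=\frac{y(c^+)-y(c^-)}{\ell(c)}\in T^*_bB.
\]
The chords of $\Sigma_\gamma$ are the pairs $(b,c)$ with $\delta(c)=0$. If $B$ is compact, so is the set of all pairs $(b,c)$. Thus $\delta$ is bounded, and $\ell$ is bounded above and away from zero.

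Let $\psi^t$ be the Liouville flow of $P$. To \emph{rescale} $\gamma$ by a function $f\colon B\to\R$ is to apply $(p,z)\mapsto(\psi^{f(b)}p,e^{f(b)}z)$ to $\gamma(b)$. This does not change the homotopy class of $\gamma$. It has the effect
\begin{equation}\label{e:rescale}
y\mapsto e^f(y+z\,df),\qquad \ell\mapsto e^f\ell,\qquad \delta\mapsto\delta+df.
\end{equation}

\subsection{Homotopies and trivial extensions}
Our DGAs are freely generated, over a commutative graded $\Z_2$-algebra $R$, by a finite set which can be ordered so that the differential of each generator is a polynomial in earlier ones. An \emph{extension} $A\subset C$ is the inclusion of a sub-DGA generated by some of the generators. We list these generators first. For a DGA map $f\colon A\to T$, the \emph{base change} $T\subset T\sqcup_fC$ is the extension of $T$ by the remaining generators of $C$, with $f$ applied to their differentials.

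A \emph{homotopy} between $f,g\colon A\to T$ is a map $H$ of degree $1$ such that
\[
H(\alpha\beta)=H(\alpha)g(\beta)+f(\alpha)H(\beta),\qquad f+g=\pa H+H\pa .
\]
This is the homotopy relation of the usual model structure on DGAs, in which extensions are cofibrations and surjective quasi-isomorphisms are acyclic fibrations \cite{BL,J}.

A \emph{stabilization} adds generators $a,b$ with $\pa a=b$. For extensions $C$ and $C'$ of $A$, write $C\sim_AC'$ if, after stabilizations, they are isomorphic by a composition of elementary automorphisms that fix $A$. We write $\sim$ for $\sim_R$, which is stable tame isomorphism. The relation $\sim_A$ is preserved by base change. The extension $A\subset C$ is \emph{trivial} if $C\sim_AA$.

\begin{lma}\label{l:htpy}
Let $A\subset C$ be an extension and let $f,g\colon A\to T$ be homotopic. Then any extension of $f$ to $C$ is homotopic to an extension of $g$, and $T\sqcup_fC\sim_TT\sqcup_gC$.
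\end{lma}

\begin{proof}
Let $F$ extend $f$. For the new generators $x$, taken in order, put $H(x)=0$ and $G(x)=F(x)+H(\pa x)$. Then
\[
\pa G(x)=F(\pa x)+(F+G)(\pa x)=G(\pa x),
\]
so $G$ is a DGA map extending $g$ and homotopic to $F$. If $F$ is the canonical map to $T\sqcup_fC$, then $G$ induces a map $T\sqcup_gC\to T\sqcup_fC$. It sends $x$ to $x$ plus a polynomial in earlier generators, so it is a tame isomorphism.
\end{proof}

The next lemma imitates the formal properties of expansions in simple homotopy theory. Part (e) is a relative form of a lemma of Chekanov \cite{Ch}.

\begin{lma}\label{l:triv}
\mbox{}
\begin{itemize}
\item[(a)] Compositions and base changes of trivial extensions are trivial.
\item[(b)] A trivial extension $\iota\colon A\subset C$ has a retraction $r$ with $\iota r\simeq\id$. Hence two maps out of $C$ which agree on $A$ are homotopic.
\item[(c)] Let $A\subset A'\subset C$. If $A\subset A'$ and $A\subset C$ are trivial, so is $A'\subset C$.
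\item[(d)] An extension is trivial if its new generators come in consecutive pairs $b,a$ with $\pa a=b+\beta$, where $\beta$ is a polynomial in generators preceding $b$.
\item[(e)] If $a,b$ are generators of $C$ outside $A$, with $\pa a$ as in {\rm(d)}, then $C\sim_AC/(a,\pa a)$.
\end{itemize}
\end{lma}

\begin{proof}
Part (a) is clear, and (d) follows by replacing each $b$ by $b+\beta$. On a stabilization of $A$, the map $H$ with $H(b)=a$, $H(a)=0$ and $H|_A=0$ is a homotopy from the identity to the projection $\pi$ that kills $a$ and $b$. This gives (b).

For (c), let $r\colon A'\to A$ be as in (b) and put $C'=A\sqcup_rC$. Lemma \ref{l:htpy} gives $C\sim_{A'}A'\sqcup_AC'$. The right side is a trivial extension of $C'$ by (a), so $C'\sim_AC\sim_AA$. By base change, $A'\subset A'\sqcup_AC'$ is trivial.

For (e), replace $b$ by $b+\beta$ and move $a$ to just after $b$ in the order. The generators up to $a$ then form a stabilization of a DGA containing $A$. Apply Lemma \ref{l:htpy} to its two endomorphisms $\id$ and $\pi$. This turns $C$ into a stabilization of $C/(a,b)$.
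\end{proof}

\section{Confining holomorphic disks}\label{S:confine}

In this section we show that disks respect certain hypersurfaces and certain zero sections in the base. Both statements come from a lemma about functions of one variable.

\subsection{Functions on the disk}
Let $\bar D$ be the closed disk. Suppose that $h\colon\bar D\to\C$ is continuous, and holomorphic near the preimage of a ray $\{t\zeta:t>0\}$ that misses $h(\pa\bar D)$. Then \emph{$h$ omits the ray}. Indeed, $h$ is not constant near a point of the preimage, since by unique continuation it would be constant on $\bar D$. So the part of the ray that is attained is open. It is also closed in the ray and bounded, hence empty.

\begin{lma}\label{l:fn}
Let $h\colon\bar D\to\C$ be continuous, and holomorphic at interior points where $|\re h|$ is small. Suppose that $h=(1+i\kappa)\re h$ on the boundary, where $\kappa$ is real, continuous between finitely many punctures, and has one-sided limits at them.
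\begin{itemize}
\item[(a)] Either $h\equiv0$, or $\re h$ has no interior zero.
\item[(b)] Suppose that $h$ vanishes at a puncture where the limits $\kappa^-$ and $\kappa^+$ along the incoming and the outgoing arc satisfy $\kappa^+>\kappa^-$. Then $h\equiv0$.
\end{itemize}
\end{lma}

\begin{proof}
The function $h$ omits both imaginary half-axes. So at an interior zero of $\re h$ we have $h=0$, and by the open mapping theorem $h$ vanishes nearby. The set of interior zeros is thus open and closed, which proves (a).

For (b), suppose that $h\not\equiv0$. After a change of sign, $\re h>0$ in the interior. Take coordinates $s+it\in[0,\infty)\times[0,1]$ at the puncture, so that $t=0$ is the incoming arc. For large $s$, the function $\arg h$ is bounded and harmonic. The boundary zeros of $h$ have measure zero, so its boundary values are $\arctan\kappa$ almost everywhere. As $s\to\infty$ it therefore converges, with its derivatives in the interior, to the linear function of $t$ with end values $\arctan\kappa^-$ and $\arctan\kappa^+$. On the line $t=\frac12$ we get
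\[
\pa_s\log|h|=\pa_t\arg h\longrightarrow\arctan\kappa^+-\arctan\kappa^->0 .
\]
This contradicts $h\to0$.
\end{proof}

\subsection{Walls}
Let $S^k\subset\R^{k+1}$ have coordinates $x_0,\dots,x_k$, and let $\nabla_j=e_j-x_jx$ be the gradient of $x_j$. We identify $T^*S^k$ with the quadric $\{\sum w_j^2=1\}\subset\C^{k+1}$ by
\[
w=\xi+i\eta\ \longmapsto\ (x,y)=\bigl(\xi/|\xi|,\,|\xi|\eta\bigr).
\]
Then $y\cdot dx=\eta\cdot d\xi$, and $\{w_j=0\}$ is the cotangent bundle of $\{x_j=0\}$. Let $J_0$ be the product of a fixed compatible structure on $P$, cylindrical at infinity, with the complex structure of the quadric.

Let $\Lambda$ be a trace over an open subset of $S^k$. We call $\{x_j=0\}$ a \emph{wall} for $(\Lambda,J)$ if $y_j=y(\nabla_j)$ vanishes on $\Lambda$ over it, and $w_j$ is $J$-holomorphic near $\{\xi_j=0\}$. Then $\eta_j=\kappa\xi_j$ on $\Lambda$, for a smooth function $\kappa$. A chord over the wall is \emph{steep} if $\kappa(c^+)>\kappa(c^-)$.

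\begin{lma}\label{l:wall}
Let $\{x_j=0\}$ be a wall and let $u$ be a disk with positive puncture $a$.
\begin{itemize}
\item[(a)] If $x_j>0$ at $a$, then $x_j\ge0$ along $u$.
\item[(b)] If $a$ lies over the wall and is steep, then $u$ lies in $\{w_j=0\}$. If the negative punctures are steep too, then the formal dimension of $u$, and the property of being transversely cut out, are the same in $\{w_j=0\}$ as in the ambient manifold.
\end{itemize}
\end{lma}

\begin{proof}
Lemma \ref{l:fn} for $h=w_j\circ u$ gives (a) and the first part of (b). The linearized operator at $u$ restricts to the linearized operator in $\{w_j=0\}$. The quotient is $\bar\pa$ on complex functions that decay at the punctures and have boundary values in $(1+i\kappa)\R$. It is injective by Lemma \ref{l:fn}(b). A steep chord is a nondegenerate minimum in the normal direction, so its degree is the same in both manifolds. The quotient therefore has index $0$ and is invertible.
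\end{proof}

\subsection{Zero sections}
Let $E\to B$ be a Euclidean vector bundle with a metric connection $\nabla$. This identifies $T^*E$ with the pullback of $E\otimes\C$ to $T^*B$. In terms of the fiber coordinate $w=\xi+i\eta$, the Liouville form is $y\cdot db+\la\eta,\nabla\xi\ra$. The fibers of $P\times T^*E\to P\times T^*B$ are symplectic, and are symplectically orthogonal to the horizontal distribution. Call a compatible $J$ \emph{split} if it preserves the horizontal distribution and is multiplication by $i$ on the fibers. Any compatible structure on $\{w=0\}$ extends to a split one.

\begin{lma}\label{l:slice}
Let $J$ be split. Suppose that $\eta=\kappa\xi$ on $\Lambda$, for a smooth function $\kappa$ with $\kappa(c^+)>\kappa(c^-)$ at all chords in $\{w=0\}$. Then a disk with positive puncture in $\{w=0\}$ lies in $\{w=0\}$. Its formal dimension, and the property of being transversely cut out, are the same there as in the ambient manifold.
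\end{lma}

\begin{proof}
Along the disk, $w$ is a section of the pullback of $E\otimes\C$ with $\nabla^{0,1}w=0$. Extend the metric complex bilinearly. Then $q=\la w,w\ra$ is holomorphic, with boundary values $|\xi|^2(1+i\kappa)^2$, so it omits the negative real axis. If $q\not\equiv0$, it has no interior zero, and $h=\sqrt q$ has boundary values $|\xi|(1+i\kappa)$. This contradicts Lemma \ref{l:fn}(b). So $q\equiv0$. Hence $w$ vanishes on the boundary, and therefore everywhere.

The normal part of the linearized operator is $\nabla^{0,1}$ with the boundary condition $\eta=\kappa\xi$. The same argument shows that it is injective, and its index is $0$ as in Lemma \ref{l:wall}.
\end{proof}

\section{The local system}\label{S:local}

In this section we attach a DGA to a family over a simplex, and prove that its face inclusions are trivial extensions.

\subsection{Regular simplices}
Let $\Delta^k$ have barycentric coordinates $t_0,\dots,t_k$. Identify it with the orthant $\{x_j\ge0\text{ for all }j\}$ of $S^k$ by $t_j=x_j^2$. A smooth family $\gamma\colon\Delta^k\to\Leg$ pulls back under $x\mapsto t$ to a family over $S^k$. Let $\Lambda$ be the trace of the latter. The map $x\mapsto t$ sends $\nabla_j$ to $2x_j(e_j-t)$, so $y_j=0$ on $\Lambda$ over $\{x_j=0\}$.

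\begin{dfn}
A \emph{regular simplex} is a pair $\sigma=(\gamma,J)$, together with capping paths, such that the following hold.
\begin{itemize}
\item[(R1)] If $t_j=0$, then $\delta(c)(e_j-t)>0$ for every chord $c$ of $\gamma(t)$.
\item[(R2)] $J=J_0$ outside a compact set, and each $w_j$ is $J$-holomorphic near $\{\xi_j=0\}$.
\item[(R3)] The chords of $\Lambda$ over the orthant are admissible. Near each of them, $J$ is the product of a constant structure in a Darboux chart of $P$ with the structure of the quadric.
\item[(R4)] These chords form a regular set.
\end{itemize}
\end{dfn}

Each $\{x_j=0\}$ is then a wall. By (R1) and compactness, all chords over it are steep, and there is $r>0$ such that, for all chords $c$ of the fibers,
\begin{equation}\label{e:collar}
x_j\,\delta(c)(\nabla_j)>0\qquad\text{when }0<|x_j|\le r.
\end{equation}
By Lemma \ref{l:wall}, the chords over the orthant form a closed set. They generate a DGA $\A(\sigma)$, with coefficients in the $\Z_2$-group ring of $H_1$ of the total space of $\gamma$. By the same lemma, each face $\tau$ of $\sigma$ is a regular simplex and $\A(\tau)\subset\A(\sigma)$ is an extension. For $k=0$ we recover $\A(L)$.

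\begin{lma}\label{l:extend}
Suppose that compatible regular simplices are given on the faces of $\Delta^k$, together with a continuous extension of their families over $\Delta^k$. Then they are the faces of a regular simplex whose family is homotopic to the given one relative to the boundary.
\end{lma}

\begin{proof}
Approximate the extension by a smooth one, relative to the boundary. If $t_j=t_l=0$ with $l\ne j$, then $e_j-t$ is tangent to the facet $t_l=0$. So (R1) holds near the boundary of each facet. Rescale by $Mt_0\cdots t_k$. On the facet $t_j=0$ this adds $M\prod_{l\ne j}t_l$ to $\delta(e_j-t)$, so (R1) holds for large $M$. The chords over the boundary are now transverse, and by \eqref{e:collar} there are no others nearby. A perturbation in the interior makes all chords transverse double points.

Next we make the branches analytic. Near an endpoint of a chord, the family has a generating function $S$ depending on $t$. Let $I$ index the coordinates $t_j$ that vanish at the chord. The restrictions of $S$ to the facets $t_j=0$, $j\in I$, are analytic. By inclusion and exclusion they have a common analytic extension $S_0$, and $S=S_0+S_1\prod_{j\in I}t_j$. Replace $S_1$ near the endpoint by a Taylor polynomial, using a cutoff function. This is a $C^2$-small change which leaves the faces untouched.

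To extend $J$, write $T=(J-J_0)(J+J_0)^{-1}$. This identifies compatible structures with symmetric $J_0$-antilinear endomorphisms of norm less than $1$, and $w_j$ is $J$-holomorphic exactly where $dw_j\circ T=0$. Near a point, the differentials $dw_j$ for those $j$ with $\xi_j=0$ are independent. So the given structures on the faces extend locally subject to (R2), and near the chords subject to (R3). The conditions on $T$ are convex, so the local extensions can be patched.

Disks with positive puncture over the boundary satisfy (R4) by Lemma \ref{l:wall}(b). For the others we apply Theorem \ref{t:EES}(b), which changes $J$ only away from the walls.
\end{proof}

In what follows, we restore admissibility after each deformation of a family by the local modification in this proof. Note also that $J$ can be chosen $C^0$-close to $J_0$ if it is sufficiently close on the faces.

\subsection{Filling horns}
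A \emph{regular structure} on a finite ordered simplicial complex $K$ is a compatible choice of regular simplices. Extend coefficients to the group ring of $H_1$ of the total space. For a subcomplex $Y$, let $\A(Y)$ be the DGA generated by all chords over $Y$. It is the colimit of the $\A(\sigma)$, $\sigma\in Y$. A \emph{horn} of a simplex is the union of all its facets but one.

\begin{lma}\label{l:horn}
If $W$ is a horn of a regular simplex $\sigma$, then $\A(W)\subset\A(\sigma)$ is trivial.
\end{lma}

\begin{proof}
By symmetry, let $W$ omit the facet $t_0=0$. We shall remove all chords outside $W$ by an isotopy which is constant on the walls $x_j=0$, $j\ge1$.

Choose $r$ as in \eqref{e:collar} and so small that $2kr<1-r^2$. Let $\chi$ be a nonincreasing function which is $1$ on $[-1,-r]$ and $0$ on $[-r/2,1]$. Put $h=e^{-x_0}x_1^2\cdots x_k^2$. For $0\le s\le s_1$, let $\Lambda_s$ be the trace of the family over $S^k$ rescaled by $M\chi(x_0)+sh$. The constants $s_1$ and $M$ are chosen below. For $j\ge1$, the hypersurface $\{x_j=0\}$ remains a wall, and the part of $\Lambda_s$ in $\{w_j=0\}$ does not depend on $s$.

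We look at the region $Z=\{x_j\ge0\text{ for all }j\ge1\}$. In its interior,
\begin{align*}
dh(\nabla_0)&=-h\,(1-x_0^2+2kx_0),\\
dh(\nabla_j)&=h\,(2/x_j-2kx_j+x_0x_j)\qquad(j\ge1).
\end{align*}
So $dh(\nabla_0)<0$ when $x_0\ge-r$, and $dh(\nabla_j)>0$ when $x_0\ge0$ and $x_j\le r$. By \eqref{e:rescale} and \eqref{e:collar}, the chords of $\Lambda_s$ over $Z$ behave as follows.
\begin{itemize}
\item There are none with $-r\le x_0<0$, as one sees by evaluating on $\nabla_0$.
\item There are none with $x_0\ge0$ and $0<x_j\le r$ for some $j\ge1$, as one sees by evaluating on $\nabla_j$.
\item Those with $x_0\ge0$ and $x_j=0$ for some $j\ge1$ are the chords over $W$. They remain steep.
\item If $s_1$ is large, then at $s=s_1$ there are none with $x_0\ge0$ and all $x_j\ge r$, $j\ge1$, because $dh(\nabla_0)$ is bounded away from zero there.
\end{itemize}
Fix such an $s_1$. Then take $M$ so large that, for all $s$, every chord with $x_0\le-r$ is longer than every chord with $x_0\ge0$.

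Let $\Rch_s$ be the set of chords over $Z$ with $x_0\ge0$. Join $J$ to a structure $J_{s_1}$ by a path adapted to these chords, keeping it fixed near the walls $x_j=0$, $j\ge1$. By Lemma \ref{l:wall} and the area formula, $\Rch_s$ is closed. We have $\A(\Rch_0)=\A(\sigma)$ and $\A(\Rch_{s_1})=\A(W)$.

By Lemma \ref{l:wall}(b), the disks with positive puncture over $W$ are the same for all $s$, and those of formal dimension at most $1$ are transversely cut out. The other chords in $\Rch_s$ stay away from the walls. So the path can be made generic without changing it near the walls, and Theorem \ref{t:EES}(c) applies. No chord over $W$ is born or dies, and none is the positive puncture of a disk of negative formal dimension. Thus each step (H) fixes $\A(W)$, and Lemma \ref{l:triv}(e) applies to each step (B) with $A=\A(W)$. Hence $\A(\sigma)\sim_{\A(W)}\A(W)$.
\end{proof}

\begin{cor}\label{c:collapse}
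If $K$ collapses simplicially to $Y$, then $\A(Y)\subset\A(K)$ is trivial. Two regular structures on $K$ with homotopic families have stable tame isomorphic algebras.
\end{cor}

\begin{proof}
The first claim follows from Lemmas \ref{l:horn} and \ref{l:triv}(a). For the second, Lemma \ref{l:extend} extends the two structures over the standard triangulation of $K\times[0,1]$, which collapses to either end.
\end{proof}

We can now define the local system. Using Lemma \ref{l:extend} and induction on dimension, choose for every singular simplex of $\Leg$ a regular simplex and a homotopy between the two families, compatibly with faces. At a point $L$ this is a small generic perturbation of $L$ with a regular $J$. Let $\A$ assign to each singular simplex the DGA of its regular simplex. A simplex collapses to each of its faces, so all face inclusions are trivial extensions, and in particular homotopy equivalences.

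A map $\gamma\colon K\to\Leg$ pulls back these choices to a regular structure on $K$, with algebra $\A_\gamma(K)$. The maps $\A(\pa\sigma)\to\A(\sigma)$ are cofibrations. So the diagram $\sigma\mapsto\A(\sigma)$ is cofibrant, and its colimit $\A_\gamma(K)$ is a homotopy colimit.

\subsection{Transport}
For an edge $e=[v_0,v_1]$, the \emph{transport} $T_e\colon\A(v_1)\to\A(v_0)$ is the inclusion into $\A(e)$ followed by a retraction onto $\A(v_0)$. By Lemma \ref{l:triv}(b), it is a homotopy equivalence, well defined up to homotopy. Restricting a retraction of a triangle to its edges shows that
\begin{equation}\label{e:triangle}
T_{[v_0,v_2]}\simeq T_{[v_0,v_1]}\circ T_{[v_1,v_2]}.
\end{equation}
The \emph{monodromy} of a loop is the transport around it.

\begin{lma}\label{l:constant}
Transport along a constant edge is homotopic to the identity.
\end{lma}

\begin{proof}
All three faces of the constant singular triangle at $L$ are the constant edge. So its transport $T$ satisfies $T\simeq T\circ T$ by \eqref{e:triangle}. Since $T$ is a homotopy equivalence, $T\simeq\id$.
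\end{proof}

\begin{rmk}\label{r:mono}
This remark is not used below. Reading off a map from the trace of a path is how continuation maps arise in \cite[Section 4.3]{EES2}. For knots, \cite[Section 6]{EK} shows that it gives the maps of \cite{K}. For $n\ge2$, let $(L_s,J_s)$ be a generic path, and apply Theorem \ref{t:EES}(c) to a path of edges from $L_0$ to $L_s$. By Lemma \ref{l:wall}, the steps (H) and (B) fix $\A(L_0)$, and restrict on $\A(L_s)$ to the identity or to steps of the same types. With Lemma \ref{l:constant}, this shows that transport is, up to homotopy, a composition of such steps for $(L_s,J_s)$ and their inverses. We do not compare it with the maps defined by Lagrangian cobordisms in the symplectization.
\end{rmk}

\section{The trace over a closed manifold}\label{S:closed}

In this section we prove Theorem \ref{t:main}. We construct a manifold $U$ which is both a neighborhood of $K$ in a sphere and a disk bundle over $B$. The short chords of a trace over $U$ can then be described in two ways.

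\subsection{A neighborhood of the triangulation}
Choose $N\ge2\dim B+5$ so large that $K$ is a subcomplex of the orthant $\Delta^N\subset S^N$. Let $f=-\sum x_j^4$, with gradient $V$. This is a Morse function. Its critical points are the barycenters of the faces of all orthants, and their descending manifolds are the open faces. We have
\[
dx_j(V)=4x_j\Bigl(\sum_lx_l^4-x_j^2\Bigr),\qquad \sum_l x_l^4\ge\frac1{N+1}.
\]
Fix $0<r<(N+1)^{-1/2}$. Then $|x_j|$ is nondecreasing along $V$ while $|x_j|\le r$.

Let $\rho$ be an even function which is $0$ on $[0,r/2]$, nondecreasing on $[r/2,r]$, and $1$ on $[r,1]$. Let $\chi$ equal $\rho$ on $[-1,0]$ and $0$ on $[0,1]$. Put
\[
g=f+2\sum_j\chi(x_j)+2\sum_{I}\prod_{j\in I}\rho(x_j),
\]
where $I$ runs over the nonempty sets of vertices that do not span a simplex of $K$. The added terms vanish near $K$, are nondecreasing along $V$, and are constant near each critical point of $f$. So $g$ has the same critical points as $f$, and $V$ is gradient-like for $g$. We have $g\le-1/(N+1)$ on $K$, and $g\ge1$ at the critical points outside $K$. Moreover, $dg(\nabla_j)=0$ on $\{x_j=0\}$.

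Fix $0<a<1/(4N+4)$. Let $U=\{g\le0\}$, and call $\{-3a\le g\le0\}$ its \emph{collar}.

\begin{lma}\label{l:thick}
The manifold $U$ is diffeomorphic to the disk bundle of a Euclidean bundle $E\to B$, in such a way that the projection $\pi\colon U\to B$ restricted to $K$ is homotopic to the triangulation. On the collar, $g$ agrees with a function $g_0$ of $|\xi|^2$, defined on all of $U$, whose derivative is positive.
\end{lma}

\begin{proof}
This is the uniqueness of stable thickenings, cf.\ \cite{W}. The manifold $U'=\{g\le-3a\}$ has one handle for each simplex of $K$, with core in that simplex. So $K\subset U'$ is a simple homotopy equivalence. Deform $B\cong K\subset U'$ to a smooth embedding in the interior, with normal bundle $E$. Its codimension is at least $3$, and all handles have index at most $N-3$. Hence the complement of a tubular neighborhood is an $h$-cobordism, and by excision its torsion vanishes. By the $s$-cobordism theorem, $U'$ is a disk bundle of $E$. Extend this identification over the collar along the flow lines of $V$.
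\end{proof}

\subsection{Short chords}
Perturb $\gamma$ so that the chords of its trace are transverse double points. We define two families over $U$. The first is $\gamma_0=\gamma\circ\pi$.

For the second, note that $x\mapsto(|x_0|,\dots,|x_N|)$ maps $U$ to itself and fixes $K$, so it is homotopic to the identity of $U$. Compose it with $\gamma_0$, and approximate the result by a family $\gamma_1$ that depends smoothly on $t=(x_0^2,\dots,x_N^2)$. We arrange that $\gamma_1$ is constant and generic near each barycenter of $K$.

Choose a homotopy $\gamma_s$ from $\gamma_0$ to $\gamma_1$, and let $g_s=(1-s)g_0+sg$. Rescale $\gamma_s$ by $Mg_s$. By \eqref{e:rescale}, the following hold for large $M$.
\begin{itemize}
\item Over the collar, $|\delta|<M|dg|$ before the rescaling, so afterwards there are no chords there for any $s$.
\item For $s=1$, the chords are transverse and lie over the barycenters of $K$.
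\item For $s=1$, the inequality in (R1) holds at all points of $K$, for every $j$ with $t_j=0$. Indeed $df(e_j-t)=2\sum_l t_l^2>0$ there.
\end{itemize}

Pull these families back to the closed manifold $\hat U=\{(x,\lambda):g(x)+\lambda^2=0\}$, and identify $\{\lambda>0\}$ with the interior of $U$. Let $\nu$ be a nondecreasing function which is $0$ on $(-\infty,-3a]$ and $1$ on $[-2a,0]$. On $\{\lambda>0\}$, rescale once more by
\[
\log\bigl(\epsilon+(1-\epsilon)\nu(g)\bigr),
\]
where $\epsilon>0$ is small. Call the resulting closed traces $\Lambda_s$. They still have no chords over the collar. The chords over $U'$ have length $O(\epsilon)$, and the lengths of all others are bounded below independently of $\epsilon$. So, for small $\epsilon$, the chords over $U'$ form a closed set $\Rch_s$, for any almost complex structure. We take coefficients in $R$, using the map of total spaces covering $\hat U\to U\to B$. Theorem \ref{t:EES}(c) and Lemma \ref{l:triv}(e) give
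\begin{equation}\label{e:short}
\A(\Rch_0)\sim\A(\Rch_1)
\end{equation}
for any regular choices at the two ends.

By \eqref{e:rescale}, the projections of $\Lambda_s$ to $P\times T^*\hat U$ stay in a fixed compact set as $\epsilon\to0$. Over $\{-2a\le g\le-a\}$ they are embedded and independent of $\epsilon$. Let $X$ be the part over $\{g\le -a\}$ of a compact neighborhood of this set. Fix a compatible structure $J_*$ of finite geometry at infinity. A disk with positive puncture in $\Rch_s$ has area $O(\epsilon)$. By monotonicity, it can neither cross the region $\{-2a\le g\le-a\}$ nor move far from $\Lambda_s$. So, for $\epsilon$ small and $J$ in a fixed $C^0$-neighborhood of $J_*$, \emph{all such disks lie in $X$}.

\begin{proof}[Proof of Theorem \ref{t:main}]
We compute the two sides of \eqref{e:short}. Take $\epsilon$ small enough for both choices of $J_*$ below.

For $s=1$, let $J_*=J_0$ on $X$. Near $K$ the rescaled family is a smooth function of $t$ and satisfies (R1). The proof of Lemma \ref{l:extend} turns its restriction into a regular structure on $K$, with almost complex structures close to $J_0$. It also extends these to a structure $J$ on $X$ satisfying (R2) and (R3). Every $\{x_j=0\}$ is then a wall over $X$, because $dg(\nabla_j)=0$ on it. By Lemma \ref{l:wall}, the disks with positive puncture over the interior of a simplex $\tau$ of $K$ are exactly the disks of the regular simplex $\tau$, and $\Rch_1$ is regular. So $\A(\Rch_1)$ is the algebra of a regular structure on $K$ whose family is homotopic to $\gamma$. By Corollary \ref{c:collapse}, $\A(\Rch_1)\sim\A_\gamma(K)$.

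For $s=0$, choose a connection on $E$ which is flat near the base points of the chords of $\Sigma_\gamma$, and let $J_*$ be split on $X$. Over $U$, the family is $\gamma\circ\pi$ rescaled by a function $F(|\xi|^2)$ with $F'>0$. By \eqref{e:rescale},
\[
\eta=2F'(|\xi|^2)\,z\,\xi\qquad\text{on }\Lambda_0,
\]
where $z$ is the height on $\Lambda_0$. So the hypothesis of Lemma \ref{l:slice} holds, and all chords in $\Rch_0$ lie in $\{w=0\}$. The part of $\Lambda_0$ there is the trace $\Sigma$ of $\gamma$ rescaled by a constant.

Choose a regular structure for $\Sigma$ on $P\times T^*B$, close to the restriction of $J_*$. Extend it to a split structure close to $J_*$ which is a product near the chords. The modifications needed for admissibility can be made on generating functions that depend on $\xi$ only through $|\xi|^2$, so they preserve the hypothesis of Lemma \ref{l:slice}. By that lemma, $\Rch_0$ is regular and $\A(\Rch_0)=\A(\Sigma)$. Since $\Sigma$ is Legendrian isotopic to $\Sigma_\gamma$, the theorem follows from \eqref{e:short}.
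\end{proof}

\section{Algebraic treatment of products and spheres}\label{S:algebra}

In this section we deduce Theorems \ref{t:sphere} and \ref{t:product} from Theorem \ref{t:main}. No further geometry is needed.

\subsection{Comparison of systems}
A \emph{system} $\mathcal D$ over $K$ is a DGA whose generators are assigned to the open simplices of $K$, subject to two conditions. The generators over each subcomplex $Y$ generate a sub-DGA $\mathcal D(Y)$, and $\mathcal D(v)\subset\mathcal D(\sigma)$ is trivial for each vertex $v$ of each simplex $\sigma$. A \emph{map} of systems is a DGA map that respects all these subalgebras. By Corollary \ref{c:collapse}, $\A_\gamma$ is a system.

Consider $K\otimes A$ from Theorem \ref{t:product}. Its differential is defined so that $\alpha\mapsto(\tau\mapsto\alpha_\tau)$ is a DGA map from $A$ to the simplicial cochains of $K$ with values in $K\otimes A$. In particular it squares to zero. If $Y$ is a cone with apex $v$, then $v\otimes A\subset Y\otimes A$ is trivial. To see this, pair $c_\tau$ with $c_{\tau\cup v}$ for $v\notin\tau$, order the pairs first by $c$ and then by $\dim\tau$, and apply Lemma \ref{l:triv}(d). So $K\otimes A$ is a system. Let $p\colon K\otimes A\to A$ send $c_\tau$ to $c$ if $\tau$ is a vertex, and to $0$ otherwise.

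\begin{lma}\label{l:compare}
Let $F\colon\mathcal M\to\mathcal D$ be a map of systems over $K$ which is the identity at each vertex. Then, for every subcomplex $Y$,
\[
\mathcal D(Y)\sqcup_{\mathcal M(Y)}\mathcal M(K)\ \sim_{\mathcal D(Y)}\ \mathcal D(K).
\]
\end{lma}

\begin{proof}
Let $\mathcal N$ be the mapping cylinder of $F$, as in \cite{BL} and \cite[Lemma 7.1]{EK}. It is generated by $\mathcal M$, by $\mathcal D$, and by an element $\hat x$ for each generator $x$ of $\mathcal M$. The differential is $\pa\hat x=x+F(x)+\Gamma(\pa x)$, where $\Gamma(x)=\hat x$ and $\Gamma(\alpha\beta)=\Gamma(\alpha)F(\beta)+\alpha\Gamma(\beta)$.

Let $v$ be a vertex of $\sigma$. By Lemma \ref{l:triv}(d), the extensions $\mathcal D(\sigma)\subset\mathcal N(\sigma)$, $\mathcal D(v)\subset\mathcal N(v)$ and $\mathcal M(v)\subset\mathcal N(v)$ are trivial. Parts (a) and (c) of that lemma now show in turn that $\mathcal N(\sigma)$ is trivial over $\mathcal D(v)$, over $\mathcal N(v)$, over $\mathcal M(v)$, and over $\mathcal M(\sigma)$.

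Let $\mathcal E$ be $\mathcal M$ or $\mathcal D$, and write $\cup$ for the subalgebra generated by two subalgebras. We claim that $\mathcal E(\sigma)\cup\mathcal N(\pa\sigma)\subset\mathcal N(\sigma)$ is trivial. If this holds in lower dimensions, then adding one simplex at a time shows that $\mathcal E(\pa\sigma)\subset\mathcal N(\pa\sigma)$ is trivial. By base change, so is $\mathcal E(\sigma)\subset\mathcal E(\sigma)\cup\mathcal N(\pa\sigma)$. The claim follows from Lemma \ref{l:triv}(c).

Adding the simplices outside $Y$, we find that $\mathcal E(K)\cup\mathcal N(Y)\subset\mathcal N(K)$ is trivial. Change base along the projection $\mathcal N(Y)\to\mathcal D(Y)$ given by $x\mapsto F(x)$, $\hat x\mapsto0$. This shows that $\mathcal D(Y)\sqcup_{\mathcal N(Y)}\mathcal N(K)$ is a trivial extension of both algebras in the statement.
\end{proof}

\begin{lma}\label{l:trivialize}
Let $\gamma$ be the constant map to $L$ on a simplex $\Delta$. There are maps $F\colon\Delta\otimes A\to\A_\gamma(\Delta)$ and $\varepsilon\colon\A_\gamma(\Delta)\to A$ such that $F$ is a map of systems, both are the identity at each vertex, and $\varepsilon F=p$.
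\end{lma}

\begin{proof}
Take a retraction $\varepsilon$ onto the algebra of the first vertex. At any other vertex it restricts to the transport along a constant edge, which is homotopic to the identity by Lemma \ref{l:constant}. By Lemma \ref{l:htpy}, we may assume that $\varepsilon$ is the identity at every vertex. Then $\varepsilon\colon\A_\gamma(\tau)\to A$ is a surjective quasi-isomorphism for each face $\tau$.

Define $F$ by induction on $\tau$. Since $\pa\tau\otimes A\subset\tau\otimes A$ is a cofibration, the map already defined on $\pa\tau\otimes A$ extends to a lift of $p$ with values in $\A_\gamma(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:product}]
Let $\Delta$ be the simplex spanned by all vertices of $K$. Restrict the map $F$ of Lemma \ref{l:trivialize} to $K$. Lemma \ref{l:compare} with $Y=\emptyset$ gives $K\otimes A\sim\A_\gamma(K)$. Now apply Theorem \ref{t:main}.
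\end{proof}

\subsection{Spheres}

\begin{proof}[Proof of Theorem \ref{t:sphere}]
Write $K=\pa\Delta^{m+1}$ as the union of a facet $\sigma=[v_0,\dots,v_m]$ and the complementary horn $Y$. After a homotopy, $\gamma$ is the constant map to $L$ on $\sigma$. Let $F\colon\sigma\otimes A\to\A_\gamma(\sigma)$ be as in Lemma \ref{l:trivialize}. Apply Lemma \ref{l:compare} to $\pa\sigma\subset\sigma$, and change base to $\A_\gamma(Y)$. This gives
\[
\A_\gamma(K)\sim\A_\gamma(Y)\sqcup_{\pa\sigma\otimes A}(\sigma\otimes A).
\]
The horn $Y$ collapses to $v_0$, so $\A_\gamma(Y)$ is a trivial extension of $A=\A_\gamma(v_0)$. Let $r$ be a retraction, and put $q=rF\colon\pa\sigma\otimes A\to A$. By Lemmas \ref{l:triv}(b) and \ref{l:htpy}, we may replace the attaching map by $q$. By Lemma \ref{l:triv}(a) we may then discard the other generators of $\A_\gamma(Y)$. Thus
\begin{equation}\label{e:clutch}
\A_\gamma(K)\sim A\sqcup_q(\sigma\otimes A).
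\end{equation}
The right side is obtained from $A$ by adding the generators $\hat c=c_\sigma$.

The map $q$ is a map from the sphere $\pa\sigma$ to the simplicial set $\Map(A,A)$, whose $k$-simplices are the DGA maps $\Delta^k\otimes A\to A$. It takes $v_0$ to the identity. It compares the trivializations of the local system over the two disks $\sigma$ and $Y$, so it is the clutching function. Its class in $\pi_{m-1}(\Map(A,A),\id)$ is what we mean by the monodromy along $\gamma$.

Let $m=1$. Then $q(c_{v_0})=c$ and $q(c_{v_1})=\phi(c)$, where $\phi$ is the transport from $v_1$ to $v_0$ along $Y$. Let $\Gamma(\alpha)$ be the image of $\alpha_\sigma$ in the right side of \eqref{e:clutch}. The formulas in Theorem \ref{t:product} become those in (a).

Let $m\ge2$. Let $\tau$ be the facet of $\sigma$ opposite to $v_0$, and let $W$ be the union of the other facets. Since $W$ is a cone with apex $v_0$, the maps $q$ and $p$ are homotopic on $W\otimes A$, relative to $v_0\otimes A$. By Lemma \ref{l:htpy}, we may assume that they are equal there. Put $D(\alpha)=q(\alpha_\tau)$. All proper faces of $\tau$ lie in $W$, so $D$ is a derivation of degree $m-1$. It commutes with $\pa$, because the facets of $\tau$ contribute $c+c=0$ to $q(\pa c_\tau)$ if $m=2$, and contribute nothing if $m>2$. Its class is the class of $q$ under the usual identification $\pi_{m-1}(\Map(A,A),\id)=H_{m-1}(\Der A)$.

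Define $\Gamma$ as before. For $0<j<m$, the face $[v_0,\dots,v_j]$ lies in $W$ and has positive dimension. So only the terms $j=0$ and $j=m$ of $(\alpha\beta)_\sigma$ survive, and $\Gamma(\alpha\beta)=\alpha\Gamma(\beta)+\Gamma(\alpha)\beta$. Of the facets of $\sigma$, only $\tau$ contributes to $\pa\hat c$. This gives (b).

If $\gamma$ is constant, apply Lemma \ref{l:trivialize} to all of $\Delta^{m+1}$ and take $r=\varepsilon$. Then $q=p$, so $\phi=\id$ and $D=0$.
\end{proof}

\section{Examples}\label{S:examples}

In this section we pass to Euclidean space and treat front spinning. Let $P=T^*\R^n$, whose contactization is strictly contactomorphic to that of $\C^n$ with its radial Liouville form. An open embedding $B\times\R^n\subset\R^{n+\dim B}$ places $\Sigma_\gamma$ in $J^1(\R^{n+\dim B})$. For $B=S^m$ and constant $\gamma$, this is the $S^m$-spinning of $L$; see \cite{DG1}.

\begin{cor}\label{c:euclid}
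Theorems \ref{t:main}, \ref{t:sphere} and \ref{t:product} also compute the DGA of the trace as a submanifold of $J^1(\R^{n+\dim B})$.
\end{cor}

\begin{proof}
Multiply the cotangent coordinates and $z$ by a small constant. This is a Legendrian isotopy in both ambient manifolds. By monotonicity, all disks then lie in a fixed compact subset of $T^*(B\times\R^n)$, on which the two almost complex structures can be chosen equal.
\end{proof}

\begin{cor}
For all $n,m\ge1$, the DGA of the $S^m$-spinning of $L\subset J^1(\R^n)$ is stable tame isomorphic to $A\la\hat c\,\ra$, where $|\hat c|=|c|+m$ and
\[
\pa\hat c=\Gamma(\pa c),\qquad
\Gamma(b_1\cdots b_k)=\sum_{j=1}^kb_1\cdots b_{j-1}\hat b_jb_{j+1}\cdots b_k .
\]
For every $B$, the stable tame isomorphism class of $\A(L\times B)$ is determined by $B$ and by that of $\A(L)$.
\end{cor}

\begin{proof}
The formula follows from Theorem \ref{t:sphere} and Corollary \ref{c:euclid}. For the last statement we use Theorem \ref{t:product}. An elementary automorphism $c\mapsto c+\beta$ of $A$ induces the tame automorphism $c_\tau\mapsto c_\tau+\beta_\tau$ of $K\otimes A$. A stabilization $\pa a=b$ adds the pairs $b_\tau,a_\tau$. Ordered by $\dim\tau$, these form a trivial extension by Lemma \ref{l:triv}(d).
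\end{proof}

Setting $\hat c=0$ recovers the fact, proved in \cite{DG1}, that $A$ is a retract of the DGA of the spinning. As an illustration, take the trefoil of \cite[Section 8]{EK}, with homology classes set equal to $1$. There $\pa a_1=1+b_1+b_3+b_1b_2b_3$. In its $S^m$-spinning, the generator $\hat a_1$ has degree $m+1$ and
\[
\pa\hat a_1=\hat b_1+\hat b_3+\hat b_1b_2b_3+b_1\hat b_2b_3+b_1b_2\hat b_3 .
\]

\end{document}
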